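\documentclass[a4paper,12pt,abstract=true]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\eins}{\mathbf{1}}
\newcommand{\pto}{\rightarrow^{\mathsf{p}}}
\newcommand{\wF}{\widehat F}
\allowdisplaybreaks

\begin{document}

\title{Bootstrap consistency for monotone functionals is equivalent to asymptotic linearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The usual route to bootstrap consistency for a plug-in estimator leads through some form of Hadamard differentiability. We show that no differentiability is needed if the functional is monotone w.r.t.\ the stochastic order, as is every law-invariant risk measure of a single or a collective risk. For i.i.d.\ real-valued observations, an asymptotically linear plug-in estimator of a monotone functional can always be bootstrapped. This criterion is exact. For arbitrary sequences of monotone functionals and of distributions, the estimator is asymptotically normal and Efron's bootstrap is consistent if and only if one and the same linear expansion holds at the sample sizes $n$ and $n/2$. We also prove a version for the almost sure bootstrap. The proofs enclose the bootstrap sample, in the stochastic order, between two samples whose laws are contiguous to that of a half-sample. As illustrations we treat distortion risk measures and the Average Value at Risk of a compound distribution under second moment conditions.
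\end{abstract}

\section{Introduction}\label{sec:intro}

Bootstrap consistency for a plug-in estimator is most often obtained from the functional delta-method. One needs a norm in which the empirical process and its bootstrap version converge and in which the functional is Hadamard differentiable; cf.\ Theorems 3.9.11 and 3.9.13 in \cite{VW}. For the functionals used in risk measurement these two demands are hard to meet at once. Beutner and Z\"ahle \cite{BZa,BZb} met them in many cases by working with (uniform) quasi-Hadamard differentiability w.r.t.\ weighted sup-norms; see also \cite{KSZ}. However, a derivative has to be established anew for each functional, the weight function typically costs more than a finite asymptotic variance, and the method does not say for which functionals the bootstrap works. In this article we settle the last question, in the case of a normal limit, for independent real-valued observations and all functionals that are monotone w.r.t.\ the stochastic order. This class contains all law-invariant risk measures and their compositions with compound distribution functionals.

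To be more specific, let $X_1,X_2,\ldots$ be i.i.d.\ with distribution function $F$, let $\wF_n$ be the empirical distribution function, and let $\wF_n^*$ be its version under Efron's bootstrap \cite{Efron}. The estimator $H(\wF_n)$ of $\theta$ is called {\em asymptotically linear} if
\begin{equation}\label{eq:lin}
 H(\wF_n)=\theta+\frac1n\sum_{i=1}^n\psi(X_i)+o_\pr(n^{-1/2})
\end{equation}
for some $\psi$ with $\int\psi\,dF=0$ and $\sigma^2:=\int\psi^2dF<\infty$. Most proofs of asymptotic normality produce (\ref{eq:lin}), whether they use projections, convexity or derivatives. The bootstrap is consistent if, given the sample,
\begin{equation}\label{eq:boot}
 {\rm law}\big\{\sqrt n\big(H(\wF_n^*)-H(\wF_n)\big)\big\}\Rightarrow N(0,\sigma^2),
\end{equation}
either in probability or almost surely. We will see that for monotone $H$ the expansion (\ref{eq:lin}) by itself implies (\ref{eq:boot}) in probability, with no further assumption on $H$ or $F$ (Corollary \ref{cor:fixed}). Thus every known or future result of the form (\ref{eq:lin}) for a monotone functional is also a bootstrap theorem. Our main result, Theorem \ref{thm:main}, allows the functional, the distribution and the influence function to depend on $n$, and in this form the criterion is necessary as well. Theorem \ref{thm:as} is an almost sure counterpart.

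Exact criteria for the bootstrap have been known for linear statistics \cite{Mammen}, for empirical processes \cite{GZ}, and for maps that are assumed to be directionally Hadamard differentiable \cite{FS}. For other statistics, asymptotic normality or linearity is not enough, because a resample contains ties and a statistic may react to them; see \cite{AI,BGZ} and Example \ref{ex:ties}. The available general theorems therefore assume smooth approximability of the statistic \cite{AS} or put conditions on the remainder in the bootstrap world \cite{TW}, or they exploit the structure of a particular class of estimators \cite{LH}. For resampling {\em without} replacement the situation is simpler, since a subsample is a genuine sample. There (\ref{eq:lin}) suffices, as was shown by Wu \cite{Wu}. To our knowledge it has not been observed before that monotonicity closes the gap between the two kinds of resampling.

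The idea is the following. Unconditionally, $\wF_n^*$ fluctuates around $F$ like the empirical distribution function of $n/2$ observations. The two can be coupled so that near the $k$-th largest or smallest observation they differ by the mass of $O(k^\gamma)$ observations, for some $\gamma<1/2$. Moving each point of the half-sample up or down by that many ranks gives two samples that enclose $\wF_n^*$ in the stochastic order. Because $\gamma<1/2$, their laws are contiguous to the law of the half-sample, so they inherit (\ref{eq:lin}). A monotone functional of $\wF_n^*$ is then trapped between two asymptotically equal values. The coupling is a weighted approximation in the spirit of \cite{CCHM,EM}. Comparing an empirical distribution with a stochastically ordered one that is close to the truth in an information distance is an idea from the theory of sample complexity for auctions \cite{GHTZ,GHZ}. There the bounds contain logarithmic factors, which we cannot afford and which the coupling removes.

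Our results concern independent observations only, so they do not replace the results of \cite{BZa,BZb} on the blockwise bootstrap. We also do not claim that the conditions for the almost sure bootstrap are necessary.

The article proceeds as follows. Section \ref{sec:abstract} contains the characterization of bootstrap consistency. In Section \ref{sec:fixed} we specialize it to a fixed functional and prove the almost sure result. Section \ref{sec:examples} discusses risk functionals and shows by counterexamples that the assumptions cannot be dropped. The couplings on which the proofs rest are constructed in the Appendix.

\section{Abstract bootstrap theorem for monotone functionals}\label{sec:abstract}

We identify distribution functions with the corresponding measures. Let $\F_0$ be the set of all finitely supported probability distributions on $\R$. We write $G\preceq G'$ if $G(x)\ge G'(x)$ for all $x\in\R$.

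\begin{definition}\label{def:mon}
A map $H:\F_0\to\R$ is called monotone if $G\preceq G'$ implies $H(G)\le H(G')$.
\end{definition}

We always assume that $H(\sum_{i\le k}w_i\delta_{x_i})$ is a Borel function of $(x,w)$ for every $k$. We abbreviate $H(k^{-1}\sum_{i\le k}\delta_{x_i})$ by $H(x_1,\ldots,x_k)$.

For every $n\in\N$ let $X_{n1},\ldots,X_{nn}$ be i.i.d.\ random variables on $(\Omega,\mathcal F,\pr)$ with an arbitrary distribution function $F_n$. Let $\wF_{n,k}$ be the empirical distribution function of the first $k$ of them, and $\wF_n:=\wF_{n,n}$. Let $W_n=(W_{n1},\ldots,W_{nn})$ be a vector of weights on a second probability space $(\Omega',\mathcal F',\pr')$, and define on the product space
$$
 \wF_n^*:=\frac1n\sum_{i=1}^nW_{ni}\,\delta_{X_{ni}}.
$$
By a {\em scheme with constant $c\in(0,\infty)$} we mean one of the following choices of weights. Throughout, $q:=1/(1+c^2)$ and $m:=\lfloor qn\rfloor$.
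\begin{itemize}
 \item[S1.] {\em Efron's bootstrap.} $W_n$ is multinomial with parameters $n$ and $(1/n,\ldots,1/n)$. Here $c=1$.
 \item[S2.] {\em Multiplier bootstrap.} $W_{ni}=Y_i/\overline Y_n$, where the $Y_i\ge0$ are i.i.d.\ with mean $1$, variance $c^2$ and a finite moment of some order $p>2$. If the sample mean $\overline Y_n$ is zero, we set $W_{ni}:=1$. This includes the Bayesian bootstrap.
 \item[S3.] {\em Subsampling.} $W_{ni}=n/m$ on a uniformly chosen set of $m$ indices, and $W_{ni}=0$ otherwise.
\end{itemize}

We consider a sequence $(H_n)$ of monotone functionals. Centering and scaling are part of $H_n$; the standard example is $H_n=\sqrt n(H-\theta)$. The symbols $\leadsto$ and $\pto$ refer to convergence in distribution and in probability, and $d_{\rm BL}$ is the bounded Lipschitz distance.

\begin{definition}\label{def:lin}
A sequence $(\psi_n)$ of Borel functions is called an influence sequence with variance $\sigma^2$ if $\int\psi_n\,dF_n=0$, $\int\psi_n^2\,dF_n\to\sigma^2$, and
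$$
 \int\psi_n^2\,\eins_{\{|\psi_n|>\varepsilon\sqrt n\}}\,dF_n\to0\qquad\mbox{for all }\varepsilon>0 .
$$
We say that $(H_n)$ is linear along $(k_n)$ w.r.t.\ $(\psi_n)$ if $H_n(\wF_{n,k_n})-\sqrt n\int\psi_n\,d\wF_{n,k_n}\pto0$.
\end{definition}

Let $P_n(\omega)$ denote the law of $H_n(\wF_n^*(\omega,\cdot))-H_n(\wF_n(\omega))$ under $\pr'$.

\begin{theorem}\label{thm:main}
Let $(H_n)$ be any sequence of monotone functionals, let $(F_n)$ be any sequence of distribution functions, and let $\sigma>0$. Then the following assertions are equivalent.
\begin{itemize}
 \item[(a)] $H_n(\wF_n)\leadsto N(0,\sigma^2)$, and $d_{\rm BL}(P_n,N(0,\sigma^2))\pto0$ for Efron's bootstrap.
 \item[(b)] There is an influence sequence with variance $\sigma^2$ w.r.t.\ which $(H_n)$ is linear both along $(n)$ and along $(\lfloor n/2\rfloor)$.
\end{itemize}
\end{theorem}

The implication (b)$\Rightarrow$(a) is a special case of the next theorem, together with Lindeberg's central limit theorem.

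\begin{theorem}\label{thm:suff}
Let $(H_n)$ be a sequence of monotone functionals, and fix a scheme with constant $c$. Assume that $(H_n)$ is linear along $(n)$ and along $(\lfloor qn\rfloor)$ w.r.t.\ one influence sequence with variance $\sigma^2\ge0$. Then $d_{\rm BL}(P_n,N(0,c^2\sigma^2))\pto0$.
\end{theorem}

\begin{remark}
Condition (b) does not involve resampling. In the situation of (\ref{eq:lin}) the expansion along $(\lfloor n/2\rfloor)$ is automatic, but in general it cannot be omitted; cf.\ Example \ref{ex:half}. Since $H_n$ and $F_n$ are arbitrary, the theorems cover rates other than $\sqrt n$, risk levels that tend to one, and portfolios that grow with $n$. They also yield consistency uniformly over a model, provided the expansion holds along all sequences from that model.
\end{remark}

We now collect the tools for the proofs. Write $X_{ni}=F_n^\leftarrow(U_i)$, where $F_n^\leftarrow$ is the quantile function and the $U_i$ are independent and uniform on $(0,1)$. Composition with $F_n^\leftarrow$ preserves monotonicity and linearity, so we may assume that $X_{ni}=U_i$. Couple $W_n$ with the weights $W_n'$ of the scheme S3 with the same constant, as in Lemma \ref{lem:coupling} and independently of the $U_i$. Attach the weights to the order statistics:
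$$
 G_n:=\frac1n\sum_{i=1}^nW_{ni}\,\delta_{U_{(i)}},\qquad G_n':=\frac1n\sum_{i=1}^nW'_{ni}\,\delta_{U_{(i)}}.
$$
By exchangeability of the weights, $(\wF_n,G_n)$ has the law of $(\wF_n,\wF_n^*)$, and $(\wF_n,G_n')$ has the law of $(\wF_n,\wF_{n,m})$.

\begin{definition}\label{def:tilt}
A tilt is a sequence of Borel maps $\tau_n:(0,1)\to(0,1)$, defined for large $n$, such that either always $\tau_n(u)\ge u$ or always $\tau_n(u)\le u$, and such that $\tau_n(U_1)$ has a density $g_n$ with
\begin{equation}\label{eq:tilt}
 \sup_n\,n\int_0^1(g_n-1)^2<\infty,\qquad\lim_{r\to\infty}\limsup_{n\to\infty}\,n\int_{r/n}^{1-r/n}(g_n-1)^2=0 .
\end{equation}
The image of a distribution $G$ under $\tau_n$ is denoted by $\tau_nG$.
\end{definition}

\begin{proposition}\label{prop:sandwich}
For every $\varepsilon>0$ there are tilts $(\tau_n^-)$ and $(\tau_n^+)$ such that, for all large $n$ and with probability at least $1-\varepsilon$,
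$$
 \tau_n^-G_n'\preceq G_n\preceq\tau_n^+G_n'\qquad\mbox{and}\qquad\tau_n^-G_n\preceq G_n'\preceq\tau_n^+G_n .
$$
\end{proposition}

The proof is given in Appendix \ref{app:sandwich}. For monotone $H_n$ the proposition has the following immediate consequence.
\begin{itemize}
 \item[(T)] If $H_n(\tau_nG_n')-H_n(G_n')\pto0$ for every tilt, or if $H_n(\tau_nG_n)-H_n(G_n)\pto0$ for every tilt, then $H_n(G_n)-H_n(G_n')\pto0$.
\end{itemize}
We will also use two elementary facts.
\begin{itemize}
 \item[(F1)] Let $Q$ have density $g$ w.r.t.\ $P$, and set $\chi^2:=\int(g-1)^2dP$. The likelihood ratio of the $k$-fold products has second moment $(1+\chi^2)^k$. So for every event $A$ the Cauchy--Schwarz inequality gives
 $$
  Q^{\otimes k}[A]\le\big(e^{k\chi^2}P^{\otimes k}[A]\big)^{1/2},\qquad\big|Q^{\otimes k}[A]-P^{\otimes k}[A]\big|\le\big(e^{k\chi^2}-1\big)^{1/2}.
 $$
 Here $A$ may also depend on independent auxiliary variables. In particular, if $k\chi^2$ stays bounded, then convergence in probability under $P^{\otimes k}$ carries over to $Q^{\otimes k}$.
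 \item[(F2)] If $A_n\le B_n$ and both sequences have the same limit law, then $B_n-A_n\pto0$. Indeed, $\ex[\arctan B_n-\arctan A_n]\to0$, and both sequences are tight.
\end{itemize}

For fixed $r>0$ let $M_n:=[r/n,1-r/n]$, and let $V_1,V_2,\ldots$ be uniform on $M_n$ and independent of each other and of everything else. For a vector $u$ let $u^{[r]}$ be the vector in which each coordinate $u_i\notin M_n$ is replaced by $V_i$. If $U=(U_1,\ldots,U_k)$ with $k\le n$, then the coordinates of $U^{[r]}$ are i.i.d.\ uniform on $M_n$. By (F1), convergence in probability carries over from $U$ to $U^{[r]}$.

\begin{lemma}\label{lem:extremes}
Let $U=(U_1,\ldots,U_{k_n})$ with $k_n\le n$. Let $Z_n$ be Borel functions such that $Z_n(U)$ converges in distribution and $Z_n(U)-Z_n(U^{[r]})\pto0$ for every $r>0$. Then $Z_n(\tau_nU)$ has the same limit law as $Z_n(U)$ for every tilt, where $\tau_n$ acts coordinatewise.
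\end{lemma}

\begin{proof}
By (F1) we also have $Z_n(\tau_nU)-Z_n((\tau_nU)^{[r]})\pto0$. The coordinates of $(\tau_nU)^{[r]}$ are i.i.d.\ with density $|M_n|^{-1}+g_n-\overline g_n$ on $M_n$, where $\overline g_n$ is the average of $g_n$ over $M_n$. Their $\chi^2$-divergence from the uniform distribution on $M_n$ equals $|M_n|\int_{M_n}(g_n-\overline g_n)^2\le\int_{M_n}(g_n-1)^2$. By (F1) and (\ref{eq:tilt}), the total variation distance between the laws of $(\tau_nU)^{[r]}$ and $U^{[r]}$ therefore tends to zero if first $n\to\infty$ and then $r\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:suff}]
Let $U=(U_1,\ldots,U_m)$. By linearity, $H_n(U)\leadsto N(0,\sigma^2/q)$. The linear expansion also holds at $U^{[r]}$, and the linear terms at $U$ and $U^{[r]}$ differ in $L^1$ by at most
$$
 \sqrt n\int_{(0,1)\setminus M_n}|\psi_n|+O(n^{-1/2})\le2r\varepsilon+\frac1\varepsilon\int\psi_n^2\,\eins_{\{|\psi_n|>\varepsilon\sqrt n\}}+O(n^{-1/2})
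$$
for every $\varepsilon>0$. Hence $H_n(U)-H_n(U^{[r]})\pto0$. By Lemma \ref{lem:extremes}, $H_n(\tau_nG_n')$ and $H_n(G_n')$ have the same limit law for every tilt. They are ordered, so their difference tends to zero in probability by (F2). Now (T) yields
\begin{equation}\label{eq:transfer}
 H_n(G_n)-H_n(G_n')\pto0 ,
\end{equation}
and linearity along $(n)$ and $(m)$ gives
$$
 H_n(G_n)-H_n(\wF_n)-\sqrt n\int\psi_n\,d(G_n'-\wF_n)\pto0 .
$$
The Lindeberg condition implies $n^{-1}\sum_i\psi_n(U_i)^2\pto\sigma^2$ and $n^{-1/2}\max_i|\psi_n(U_i)|\pto0$, and we have $\int\psi_n\,d\wF_n\pto0$. So the central limit theorem for sampling without replacement \cite{Hajek} applies along almost surely convergent subsequences. It shows that the conditional law of $\sqrt n\int\psi_n\,d(G_n'-\wF_n)$ given the sample converges in probability to the centered normal law with variance $(1/q-1)\sigma^2=c^2\sigma^2$. The conditional law of $H_n(G_n)-H_n(\wF_n)$ is $P_n$, and the claim follows.
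\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It remains to show (a)$\Rightarrow$(b). Now $U=(U_1,\ldots,U_n)$ and $m=\lfloor n/2\rfloor$. We proceed in three steps.

{\em Step 1: the extreme observations are negligible.} Fix $r>0$, and set $h:=H_n(U)$ and $h':=H_n(U^{[r]})$. We will show that $h-h'\pto0$. For a distribution $\nu$ let $\Lambda_n(\nu)$ be the law of $H_n$ evaluated at $n$ independent draws from $\nu$. Note that $\Lambda_n$ preserves the order $\preceq$. Let $d$ be the Kolmogorov distance, and let $\nu'$ be the empirical distribution of $U^{[r]}$. By (a) and (F1),
\begin{equation}\label{eq:step1}
 d\big(\Lambda_n(\wF_n),N(h,\sigma^2)\big)\pto0,\qquad d\big(\Lambda_n(\nu'),N(h',\sigma^2)\big)\pto0 .
\end{equation}
Let $N_n$ be the number of $U_i$ outside $M_n$, which is $O_\pr(1)$, and let $\nu$ be the empirical distribution of the remaining $U_i$. We claim that
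\begin{equation}\label{eq:step1b}
 d\big(\Lambda_n(\nu),\Lambda_n(\nu')\big)\pto0 .
\end{equation}
We may assume $N_n\ge1$. Let $v$ be the largest of the $N_n$ substituted points, and let $A:=(v,1)$. Since $1/(1-v)=O_\pr(1)$ and $\nu$ converges to the uniform distribution, we have $1/\nu[A]=O_\pr(1)$. The distribution
$$
 \nu^+:=(1-N_n/n)\,\nu+(N_n/n)\,\nu[\,\cdot\,|A]
$$
satisfies $\nu'\preceq\nu^+$. Its $\chi^2$-divergence from $\nu$ is at most $(N_n/n)^2/\nu[A]=O_\pr(n^{-2})$. Hence $\Lambda_n(\nu')\preceq\Lambda_n(\nu^+)$, and $d(\Lambda_n(\nu^+),\Lambda_n(\nu))\pto0$ by (F1). The symmetric construction gives a lower bound for $\Lambda_n(\nu')$, and (\ref{eq:step1b}) follows.

A bootstrap sample misses all observations outside $M_n$ with probability $(1-N_n/n)^n$. Therefore $\Lambda_n(\wF_n)\ge(1-N_n/n)^n\Lambda_n(\nu)$ as measures. Fix $s>0$ and apply this inequality to $(-\infty,h'-s\sigma]$ if $h\ge h'$, and to $(h'+s\sigma,\infty)$ otherwise. With $\Phi$ the standard normal distribution function, (\ref{eq:step1}) and (\ref{eq:step1b}) give
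$$
 \Phi\big(-s-|h-h'|/\sigma\big)\ge(1-N_n/n)^n\,\Phi(-s)-o_\pr(1).
$$
For every $\delta>0$ the ratio $\Phi(-s-\delta)/\Phi(-s)$ tends to zero as $s\to\infty$. Since $N_n=O_\pr(1)$, this forces $h-h'\pto0$.

{\em Step 2: passage to half-samples.} Let $(\tau_n)$ be a tilt. By Step 1 and Lemma \ref{lem:extremes} we have $H_n(\tau_nU)\leadsto N(0,\sigma^2)$. By (F1), the bootstrap statement in (a) also holds for the sample $\tau_nU$, whose bootstrap version is $\tau_nG_n$. Consequently $H_n(\tau_nG_n)\leadsto N(0,2\sigma^2)$. By (a), $H_n(G_n)$ has the same limit law. So (F2) and (T) give (\ref{eq:transfer}). Using (a) once more we obtain
\begin{equation}\label{eq:joint}
 \big(H_n(\wF_{n,m}),H_n(\wF_n)\big)\leadsto(Z_1+Z_2,\,Z_1)
\end{equation}
with independent $Z_1,Z_2\sim N(0,\sigma^2)$.

{\em Step 3: Hoeffding decomposition.} We return to the original variables $X_{ni}$. Truncate the two statistics in (\ref{eq:joint}) at a level that tends to infinity sufficiently slowly, and center them. This changes them by $o_\pr(1)$. It produces symmetric statistics $A$ of $X_{n1},\ldots,X_{nm}$ and $B$ of $X_{n1},\ldots,X_{nn}$ with
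$$
 \ex[A^2]\to2\sigma^2,\qquad\ex[B^2]\to\sigma^2,\qquad\ex[AB]\to\sigma^2 .
$$
Let $A=\sum_{k\ge1}A_k$ and $B=\sum_{k\ge1}B_k$ be their Hoeffding decompositions. Thus $A_k$ and $B_k$ are sums of degenerate kernels $a_k$ and $b_k$ over all $k$-subsets of $\{1,\ldots,m\}$ and $\{1,\ldots,n\}$, respectively. As in the maximal correlation inequality of \cite{DKS}, orthogonality gives
$$
 \ex[A_kB_k]=\tbinom mk\langle a_k,b_k\rangle\le\Big(\tbinom mk\big/\tbinom nk\Big)^{1/2}\|A_k\|_2\|B_k\|_2\le2^{-k/2}\|A_k\|_2\|B_k\|_2 .
$$
Set $\alpha_1:=\|A_1\|_2$ and $\alpha_2:=\|A-A_1\|_2$, and define $\beta_1,\beta_2$ likewise. Then
$$
 \sigma^2+o(1)\le2^{-1/2}\alpha_1\beta_1+2^{-1}\alpha_2\beta_2,\qquad\alpha_1\beta_1+\alpha_2\beta_2\le\sqrt2\,\sigma^2+o(1).
$$
Hence $\alpha_2\beta_2\to0$ and $\alpha_1\beta_1\to\sqrt2\,\sigma^2$, which is possible only if $\alpha_2\to0$ and $\beta_2\to0$.

With $\psi_n:=\sqrt n\,b_1$ and $\widetilde\psi_n:=ma_1/\sqrt n$ we have $B_1=\sqrt n\int\psi_n\,d\wF_n$ and $A_1=\sqrt n\int\widetilde\psi_n\,d\wF_{n,m}$. In $L^2(F_n)$, the three quantities
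$$
 \|\psi_n\|^2=\beta_1^2,\qquad\|\widetilde\psi_n\|^2=(m/n)\,\alpha_1^2,\qquad\langle\psi_n,\widetilde\psi_n\rangle=\ex[A_1B_1]
$$
all tend to $\sigma^2$. So $\|\psi_n-\widetilde\psi_n\|\to0$, and both expansions hold with $\psi_n$. Finally, $B_1\leadsto N(0,\sigma^2)$ and $\ex[B_1^2]\to\sigma^2$, so the Lindeberg condition holds by Feller's theorem.
\end{proof}

\section{Application to plug-in estimators of a fixed functional}\label{sec:fixed}

Now let $(X_i)$ be an i.i.d.\ sequence on $(\Omega,\mathcal F,\pr)$ with distribution function $F$. Let $H$ be a monotone functional, let $\theta\in\R$, and let $\psi$ satisfy $\int\psi\,dF=0$ and $\sigma^2:=\int\psi^2dF<\infty$. We denote the remainder by
$$
 R(G):=H(G)-\theta-\int\psi\,dG ,
$$
so that (\ref{eq:lin}) means $\sqrt n\,R(\wF_n)\pto0$. In this section $H_n:=\sqrt n(H-\theta)$, and thus $P_n$ is the bootstrap law of $\sqrt n(H(\wF_n^*)-H(\wF_n))$.

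\begin{corollary}\label{cor:fixed}
If $\sqrt n\,R(\wF_n)\pto0$, then for every scheme with constant $c$ we have $\sqrt n\,R(\wF_n^*)\pto0$ under $\pr\otimes\pr'$, and $d_{\rm BL}(P_n,N(0,c^2\sigma^2))\pto0$.
\end{corollary}

\begin{proof}
The second claim is Theorem \ref{thm:suff}. For the first we pass to uniform observations again. In view of (\ref{eq:transfer}) and $\sqrt n\,R(G_n')\pto0$, it suffices to show that $\sqrt n\int\psi\,d(G_n-G_n')\pto0$. For step functions $\psi$ this holds because $\|G_n-G_n'\|_\infty=o_\pr(n^{-1/2})$ by Lemma \ref{lem:coupling}. The general case follows by approximation in $L^2$. Indeed, for a centered function $\chi$ and any scheme, the second moment of $\sqrt n\int\chi\,d\wF_n^*$ given the weights is $n^{-1}\sum_iW_{ni}^2\,\|\chi\|_2^2$, and $n^{-1}\sum_iW_{ni}^2$ is bounded in probability.
\end{proof}

\begin{remark}
(i) Since the expansion itself carries over to the bootstrap, the corollary extends to smooth functions of finitely many such estimators. These may be computed from different real-valued transforms of multivariate observations.

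(ii) It is enough that $G\mapsto H(G)+\int\chi\,dG$ is monotone for some $\chi\in L^2(F)$, because adding a linear functional does not change $R$. If $F$ has finite variance, this covers every functional that is Lipschitz continuous w.r.t.\ the $L^1$-Wasserstein distance.
\end{remark}

We now turn to almost sure consistency. For $r\in\N_0$ let $\wF_n^{\,r,+}$ (resp.\ $\wF_n^{\,r,-}$) be the empirical distribution function of $X_1,\ldots,X_n$ together with $r$ additional copies of the largest (resp.\ smallest) of these values. Let $\widetilde F_n^{\,r,\pm}$ be defined in the same way for the subsample in which each of $X_1,\ldots,X_n$ is retained with probability $q$, independently and according to $\pr'$. If the subsample is empty, we set $\widetilde F_n^{\,r,\pm}:=\wF_n$.

\begin{theorem}\label{thm:as}
Let $H$ be monotone, and fix a scheme with constant $c$. Assume that one of the following conditions holds for all $r\in\N_0$ and both signs.
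\begin{itemize}
 \item[(a)] $\sqrt n\,R(\wF_n^{\,r,\pm})\to0$ $\pr$-a.s.
 \item[(b)] For $\pr$-a.e.\ $\omega$, $\sqrt n\,\big(R(\widetilde F_n^{\,r,\pm}(\omega,\cdot))-R(\wF_n(\omega))\big)\to0$ in $\pr'$-probability.
\end{itemize}
Then $P_n(\omega)\Rightarrow N(0,c^2\sigma^2)$ for $\pr$-a.e.\ $\omega$.
\end{theorem}

Condition (a) is an almost sure Bahadur representation that tolerates repeating an extreme observation a fixed number of times. It involves no resampling. Condition (b) is weaker and asks only for control of increments of $R$.

\begin{proof}
{\em Step 1: (a) implies (b).} This step does not use monotonicity. Let $\mathcal G_n$ be the $\sigma$-algebra generated by $\wF_n,X_{n+1},X_{n+2},\ldots$, and let $Z_l:=\sup_{k\ge l}\sqrt k\,|R(\wF_k^{\,r,\pm})|$. Given $\mathcal G_n$, the first $k\le n$ observations form a uniformly chosen $k$-subset of the sample. If $A$ denotes the size of the subsample, we therefore have $\pr$-a.s.
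$$
 \pr'\big[\sqrt A\,|R(\widetilde F_n^{\,r,\pm})|>\varepsilon\big]\le\pr'[A<l]+\pr[Z_l>\varepsilon\,|\,\mathcal G_n].
$$
By the reverse martingale theorem and the Hewitt--Savage law, the right-hand side tends $\pr$-a.s.\ to $\pr[Z_l>\varepsilon]$ as $n\to\infty$. This limit tends to zero as $l\to\infty$. Since $A/n\to q$ in $\pr'$-probability and $\sqrt n\,R(\wF_n)\to0$ $\pr$-a.s., we obtain (b).

{\em Step 2: (b) implies the claim.} Let $x_1\le\cdots\le x_n$ be the ordered observations, and let $y_i:=\psi(x_i)-\int\psi\,d\wF_n$. Fix an $\omega$ for which (b) holds and
$$
 \frac1n\sum_{i=1}^ny_i^2\to\sigma^2,\qquad\frac1{\sqrt n}\max_{i\le n}|y_i|\to0 .
$$
Almost every $\omega$ has these properties. By exchangeability we may attach the weight $W_{ni}$ to $x_i$. Given $\varepsilon>0$, take $r$ and the independent indicators $\xi_i^+$ with success probabilities $p_{ni}$ from Lemma \ref{lem:cond}. Let $G_n^+$ be the empirical distribution of the $x_i$ with $\xi_i^+=1$, together with $r$ additional copies of $x_n$. The lemma says that $\wF_n^*\preceq G_n^+$ with probability at least $1-\varepsilon$ for large $n$.

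The likelihood ratio of $(\xi_i^+)$ w.r.t.\ i.i.d.\ Bernoulli($q$) variables has second moment
$$
 \prod_{i=1}^n\Big(1+\frac{(p_{ni}-q)^2}{q(1-q)}\Big),
$$
which is bounded by (\ref{eq:pni}). Since $\xi_n^+=1$, the largest retained value is $x_n$. Hence (b) also holds with $G_n^+$ in place of $\widetilde F_n^{\,r,+}$, that is,
$$
 \sqrt n\big(H(G_n^+)-H(\wF_n)\big)=\sqrt n\;\frac{\sum_i\xi_i^+y_i+ry_n}{\sum_i\xi_i^++r}+o_{\pr'}(1).
$$
The denominator is $qn(1+o_{\pr'}(1))$. The mean of $n^{-1/2}\sum_i\xi_i^+y_i$ is $n^{-1/2}\sum_i(p_{ni}-q)y_i$. By (\ref{eq:pni}) and the Cauchy--Schwarz inequality, for every $l\in\N$ its absolute value is at most
$$
 2Cl\,n^{-1/2}\max_i|y_i|+C\Big(2\sum_{i>l}i^{2\beta-2}\Big)^{1/2}\Big(\frac1n\sum_iy_i^2\Big)^{1/2}.
$$
Since $\beta<1/2$, the mean tends to zero. The same splitting shows that the variance tends to $q(1-q)\sigma^2$. So Lindeberg's theorem gives $\sqrt n(H(G_n^+)-H(\wF_n))\leadsto N(0,c^2\sigma^2)$.

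By monotonicity, $H(\wF_n^*)\le H(G_n^+)$ outside an event of probability $\varepsilon$. Reversing the order of the indices gives a lower bound with the same limit law. As $\varepsilon$ was arbitrary, the claim follows.
\end{proof}

\section{Examples for monotone functionals}\label{sec:examples}

If $G\preceq G'$, then there are random variables $X\le X'$ with these distributions. Hence every law-invariant risk measure of losses induces a monotone functional. The compound distribution functional $\mathcal C_p(G):=\sum_{k\ge0}p_kG^{*k}$, with $p=(p_k)$ a distribution on $\N_0$, preserves $\preceq$ as well. So Theorem \ref{thm:main} characterizes bootstrap consistency for every such risk measure of a single or a collective risk, provided the functional is finite and measurable on $\F_0$. The next two subsections show how little remains to be checked in concrete cases.

\subsection{Distortion risk functionals}\label{sec:distortion}

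Let $g:[0,1]\to[0,1]$ be continuous and non-decreasing with $g(0)=0$ and $g(1)=1$. Write $\overline G:=1-G$ and set
$$
 \mathcal R_g(G):=\int_0^\infty g(\overline G(x))\,dx-\int_{-\infty}^0\big(1-g(\overline G(x))\big)\,dx .
$$
In the two cases below $g$ has a right derivative $g'$ on $(0,1)$. Let $\mu$ be the measure with Lebesgue density $g'(\overline F)\eins_{\{0<F<1\}}$, and let $\Psi$ be a primitive of this density.

\begin{proposition}\label{prop:distortion}
Assume that $\mathcal R_g(F)$ is finite, that $\int\Psi^2dF<\infty$, and that one of the following conditions holds.
\begin{itemize}
 \item[(a)] $g$ is concave, and $\sqrt n(\mathcal R_g(\wF_n)-\mathcal R_g(F))$ has a limit law with mean zero.
 \item[(b)] $g$ is twice differentiable on $(0,1)$, and there are $b_0,b_1\in(0,1]$ and $C>0$ such that for all $s\in(0,1)$
 $$
  C^{-1}\le\frac{g'(s)}{s^{b_0-1}+(1-s)^{b_1-1}}\le C,\qquad|g''(s)|\le\frac{C\,g'(s)}{s(1-s)} .
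 $$
\end{itemize}
Then the conclusions of Corollary \ref{cor:fixed} hold with $H=\mathcal R_g$, $\theta=\mathcal R_g(F)$ and $\psi=\Psi-\int\Psi\,dF$.
\end{proposition}

\begin{proof}
Set $\rho(s,t):=g(t)-g(s)-g'(s)(t-s)$. By Fubini's theorem we have $\pr$-a.s.
$$
 R(\wF_n)=\int_{\{0<F<1\}}\rho\big(\overline F(x),1-\wF_n(x)\big)\,dx .
$$

(a): Here $\rho\le0$, so $Z_n:=\sqrt n(\mathcal R_g(\wF_n)-\theta)\le L_n:=\sqrt n\int\psi\,d\wF_n$. Every subsequential limit $(Z,L)$ of $(Z_n,L_n)$ satisfies $Z\le L$ and $\ex[Z]=\ex[L]=0$, and hence $Z=L$. Thus $\sqrt n\,R(\wF_n)\pto0$.

(b): There is a constant $C'$ with
$$
 |\rho(s,t)|\le C'g'(s)\min\big\{|t-s|,\,(t-s)^2/(s(1-s))\big\}.
$$
For $|t-s|\le s(1-s)/2$ this is Taylor's formula. Otherwise it holds because the average of $g'$ between $s$ and $t$ is at most a constant times $g'(s)$. It follows that, for $n\ge2$,
$$
 \ex|R(\wF_n)|\le2C'\int\min\{F,\overline F,1/n\}\,d\mu=2C'\int_0^{1/n}\big(\Psi(F^\leftarrow(1-u))-\Psi(F^\leftarrow(u))\big)\,du .
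$$
By the Cauchy--Schwarz inequality and $\int\Psi^2dF<\infty$, this is $o(n^{-1/2})$.
\end{proof}

By (a), for a coherent distortion risk measure with a square integrable influence function, the central limit theorem implies the bootstrap central limit theorem. Case (b) covers the proportional hazard transform as well as non-concave, inverse-S-shaped distortions. Expansions of this kind for the original sample are classical; cf.\ \cite{MS}. The approach via a weight function $\phi$ with $\int\phi^2dF<\infty$ needs $\int\phi^{-1}d\mu<\infty$, and hence $\int(F\overline F)^{1/2}d\mu<\infty$. This is strictly stronger than $\int\Psi^2dF<\infty$.

\subsection{Average Value at Risk of a compound distribution}\label{sec:compound}

For $\alpha\in(0,1)$ the Average Value at Risk functional is
$$
 \mathcal R_\alpha(G):=\min_{t\in\R}\Big\{t+\frac1{1-\alpha}\int(s-t)^+\,dG(s)\Big\},
$$
where the minimum is attained at the $\alpha$-quantiles of $G$. For $H=\mathcal R_\alpha\circ\mathcal C_p$, almost sure bootstrap consistency is obtained in Section 4.3 of \cite{BZb} under moment conditions of order greater than two on both $F$ and $p$. For independent observations and our schemes, second moments suffice.

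\begin{proposition}\label{prop:compound}
Assume that $\int x^2dF(x)<\infty$, that $\sum_kk^2p_k<\infty$, and that $\mathcal C_p(F)$ has a unique $\alpha$-quantile $z$. Let $\psi$ be the $F$-centered version of
$$
 x\longmapsto\frac1{1-\alpha}\sum_{k\ge1}kp_k\int(x+y-z)^+\,dF^{*(k-1)}(y).
$$
Then $H=\mathcal R_\alpha\circ\mathcal C_p$ satisfies (\ref{eq:lin}) with $\theta=H(F)$. Moreover $P_n\Rightarrow N(0,c^2\sigma^2)$ $\pr$-a.s.\ for every scheme with constant $c$.
\end{proposition}

\begin{proof}
The function $\psi$ is Lipschitz continuous and so lies in $L^2(F)$. Write $R=R_1+R_2$, where
$$
 R_1(G):=\min_{t\in\R}\frac1{1-\alpha}\int_z^t\big(\mathcal C_p(G)(s)-\alpha\big)\,ds
$$
and $R_2$ is the remainder in the linearization of $G\mapsto(1-\alpha)^{-1}\int(s-z)^+\,d\mathcal C_p(G)(s)$ at $F$. Below, $C$ denotes a constant that depends only on $\alpha$ and $p$.

Let $z_G$ be an $\alpha$-quantile of $\mathcal C_p(G)$. Since $\|\mathcal C_p(G)-\mathcal C_p(G')\|_\infty\le\sum_kkp_k\|G-G'\|_\infty$, we have
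\begin{equation}\label{eq:R1}
 |R_1(G)-R_1(G')|\le C\max\{|z_G-z|,|z_{G'}-z|\}\,\|G-G'\|_\infty .
\end{equation}
Moreover $R_1(F)=0$, and $z_G\to z$ as $\|G-F\|_\infty\to0$. So $\sqrt n\,R_1(\wF_n)\pto0$. For every $\omega$, Kolmogorov's maximal inequality gives $\|\widetilde F_n^{\,r,\pm}-\wF_n\|_\infty=O_{\pr'}(n^{-1/2})$. Together with (\ref{eq:R1}) and the Glivenko--Cantelli theorem, this shows that $R_1$ satisfies condition (b) of Theorem \ref{thm:as}.

With $D:=G-F$ we have
$$
 G^{*k}-F^{*k}-kD*F^{*(k-1)}=D*D*\sum_{j=0}^{k-2}(k-1-j)\,G^{*j}*F^{*(k-2-j)},
$$
and the last sum has total mass $k(k-1)/2$. Two integrations by parts give
$$
 \int(s-y)^+\,d(D*D)(s)=\int D(x)D(y-x)\,dx .
$$
Hence $|R_2(G)|\le C\|G-F\|_2^2$, with the norm of $L^2(dx)$. Since $\int F\overline F\,dx<\infty$, the law of the iterated logarithm in Hilbert space (cf.\ \cite[Chapter 8]{LT}) yields $\|\wF_n-F\|_2^2=O(n^{-1}\log\log n)$ $\pr$-a.s. The function $\wF_n^{\,r,\pm}-\wF_n$ is bounded by $r/n$ and vanishes outside the range of the sample, whose length is $o(\sqrt n)$ $\pr$-a.s. So $R_2$ satisfies condition (a) of Theorem \ref{thm:as}, and hence condition (b) by Step 1 of its proof. Both claims follow.
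\end{proof}

\subsection{Counterexamples}\label{sec:counter}

Let the $U_i$ be i.i.d.\ uniform on $(0,1)$, and consider Efron's bootstrap.

\begin{example}\label{ex:ties}
{\em Monotonicity cannot be dropped.} Let $H_0(G)$ be the mean of $G$, increased by one if the atoms of $G$ do not all have the same mass. Then $H_0(\wF_n)$ is almost surely the sample mean, whereas $H_0(\wF_n^*)-H_0(\wF_n)\pto1$.
\end{example}

\begin{example}
{\em The results do not extend to the coordinatewise order on $\R^2$.} For a finitely supported $G$ on $\R^2$ let $s(G):=\int(x+y)\,dG(x,y)$, and let $G_1$ be the first marginal. Set $H(G):=\arctan H_0(G_1)$ if $s(G)=0$, and $H(G):=2\,{\rm sign}\,s(G)$ otherwise. Since $s$ is strictly increasing for the coordinatewise stochastic order, $H$ is monotone. For the observations $(U_i,-U_i)$ the estimator is asymptotically linear, and the bootstrap fails as in Example \ref{ex:ties}.
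\end{example}

\begin{example}\label{ex:half}
{\em The second sample size in Theorem \ref{thm:main} is needed.} Let $t_j:=2^{-j}$, and let $f_n(G)$ be the fraction of those $j\le J_n$ for which $G(t_j)\le t_j-(t_j/n)^{1/2}$. The functional
$$
 H_n(G):=\sqrt n\Big(\int x\,dG(x)-\frac12\Big)+\eins_{\{f_n(G)\ge1/5\}}
$$
is monotone. For a Brownian bridge $B$, the Gaussian variables $B(t_j)/\sqrt{t_j}$ have variances tending to one and geometrically decaying correlations. Further, $\sqrt n(\wF_n-F)\leadsto B$ and $\sqrt n(\wF_n^*-F)\leadsto\sqrt2B$. So if $J_n\to\infty$ sufficiently slowly, then
$$
 f_n(\wF_n)\pto\Phi(-1)<1/5,\qquad f_n(\wF_n^*)\pto\Phi(-1/\sqrt2)>1/5 .
$$
Thus $(H_n)$ is linear along $(n)$, but the bootstrap law tends to $N(1,1/12)$ instead of $N(0,1/12)$.
\end{example}

\appendix

\section{Comparison of resampling schemes}\label{app}

\subsection{Coupling of the weights}\label{app:coupling}

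For $e=(e_1,\ldots,e_{n-1})$ and $\gamma>0$ let $\|e\|:=\max_k|e_k|/(k\wedge(n-k))^\gamma$. For weight vectors $w$ and $w'$ let $\Delta_n(w,w')$ be the norm of the vector of partial sums $\sum_{i\le k}(w_i-w_i')$. In this appendix, $\pr$ refers to the probability space on which the respective coupling is defined.

\begin{lemma}\label{lem:coupling}
For any two schemes with the same constant $c$ there are $\gamma\in(1/4,1/2)$ and couplings of their weight vectors such that $\Delta_n(W_n,W_n')=O_\pr(1)$.
\end{lemma}

\begin{proof}
Choose $\gamma\in(1/4,1/2)$ with $\gamma>1/p$ for the moment orders $p$ involved. The function $\Delta_n$ satisfies the triangle inequality, and couplings can be glued together. So it suffices to treat the following two cases.

{\em Two schemes of type S2.} By \cite{KMT,Major}, i.i.d.\ variables $Y_i$ with mean $1$, variance $c^2$ and a finite moment of order $p>2$ can be constructed together with a Brownian motion $B$ such that $\sum_{i\le k}(Y_i-1)-cB(k)=o(k^{1/p})$ almost surely. Apply this to both sequences of multipliers, $(Y_i)$ and $(Y_i')$, with the same Brownian motion. Do so for the indices $i\le n/2$ and, independently and in reverse order, for the indices $i>n/2$. Then, uniformly in $k\le\lceil n/2\rceil$, the sum of the first $k$ and the sum of the last $k$ differences $Y_i-Y_i'$ are $O_\pr(1)k^\gamma$. In particular $\overline Y_n-\overline Y{}_n'=O_\pr(n^{\gamma-1})$. Uniformly in $k\le n/2$ we obtain
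$$
 \sum_{i\le k}(W_{ni}-W_{ni}')=\frac1{\overline Y_n}\sum_{i\le k}(Y_i-Y_i')+\Big(\frac1{\overline Y_n}-\frac1{\overline Y{}_n'}\Big)\sum_{i\le k}Y_i'=O_\pr(1)\,k^\gamma .
$$
For $k>n/2$ use the complementary sums.

{\em S1 or S3 versus a scheme of type S2.} For S1 let $I_1,I_2,\ldots$ be i.i.d.\ uniform on $\{1,\ldots,n\}$, let $l_0:=n$, and let $M$ be Poisson with mean $n$. For S3 let $(I_j)$ be a uniform random permutation of $\{1,\ldots,n\}$, let $l_0:=m$, and let $M$ be binomial with parameters $n$ and $q$. In both cases $M$ is independent of $(I_j)$. Set
$$
 w(l)_i:=\frac nl\,\#\{j\le l:I_j=i\},\qquad E(l)_k:=\#\{j\le l:I_j\le k\}-\frac{lk}n .
$$
Then $w(l_0)$ is the weight vector of the given scheme. The vector $w(M)$ is of type S2, with Poisson multipliers or with multipliers $\xi_i/q$ for i.i.d.\ Bernoulli($q$) variables $\xi_i$.

In both cases $E(l)_k/(n-k)$ is a martingale in $k$, and $E(l)_k$ has variance at most $lk/n$. By Doob's inequality, $\ex[\max_{k\le K}E(l)_k^2]\le16\,lK/n$ for $K\le n/2$. Summing over dyadic $K$, and using symmetry and $\gamma<1/2$, we get $\ex\|E(l)\|\le C\sqrt l\,n^{-\gamma}$. Given $M$, the vector $E(l_0)-E(M)$ has the law of $\pm E(|l_0-M|)$, and $|l_0-M|=O_\pr(\sqrt n)$. Therefore
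$$
 \Delta_n\big(w(l_0),w(M)\big)\le\frac nM\|E(l_0)-E(M)\|+n\Big|\frac1{l_0}-\frac1M\Big|\,\|E(l_0)\|=O_\pr(n^{1/4-\gamma}).\qedhere
$$
\end{proof}

\subsection{Enclosing a resample between tilted subsamples}\label{app:sandwich}

\begin{proof}[Proof of Proposition \ref{prop:sandwich}]
{\em Step 1: construction of the tilts.} Take $\gamma$ from Lemma \ref{lem:coupling} and set $a:=1/(1-\gamma)$. Then $1<a<2$ and $a\gamma=a-1$. Let $L\ge2$ be a constant to be chosen later. For large $n$ let $J:=\lfloor(n/L)^{1/a}\rfloor$, so that $L\le n/J^a\le4L$. Define
$$
 t_j:=\tfrac12(j/J)^a,\qquad t_{2J-j}:=1-t_j,\qquad j=0,\ldots,J .
$$
Consider the cells $C_j:=(t_{j-1},t_j)$ for $j=1,\ldots,2J$, and write $j^\circ:=j\wedge(2J+1-j)$. Almost surely no observation equals one of the $t_j$. We have $n|C_j|=nf(j^\circ)/(2J^a)$, where $f(i):=i^a-(i-1)^a$ lies between $i^{a-1}$ and $2i^{a-1}$. Thus
\begin{equation}\label{eq:cells}
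 \tfrac12L\,(j^\circ)^{a-1}\le n|C_j|\le4L\,(j^\circ)^{a-1}.
\end{equation}
Let $\tau_n^+$ map $C_j$ onto $C_{j+2}$ for $j\le2J-2$, and let it map $(t_{2J-2},1)$ onto $(1-1/(Ln),1)$, in each case by an increasing affine map. At the remaining points let $\tau_n^+$ be the identity. Set $\tau_n^-(u):=1-\tau_n^+(1-u)$. Then $\tau_n^-(u)\le u\le\tau_n^+(u)$.

The density $g_n$ of $\tau_n^+(U_1)$ vanishes on $C_1\cup C_2$ and equals $|C_{j-2}|/|C_j|$ on $C_j$ for $j\ge3$. The only exception is $(1-1/(Ln),1)\subseteq C_{2J}$, where a term of size at most $12L^2$ is added. Since $f(i')/f(i)=1+O(1/i)$ for $|i'-i|\le2$, we have $|g_n-1|\le C_L/j^\circ$ on $C_j$ for all $j$, with a constant $C_L$ that does not depend on $n$. By (\ref{eq:cells}),
$$
 n\int_{C_j}(g_n-1)^2\le4L\,C_L^2\,(j^\circ)^{a-3}.
$$
This is summable in $j^\circ$ because $a<2$. Moreover, a cell that meets $[r/n,1-r/n]$ satisfies $2L(j^\circ)^a\ge r$. Hence (\ref{eq:tilt}) holds. So $(\tau_n^+)$ is a tilt, and by symmetry so is $(\tau_n^-)$.

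{\em Step 2: a good event.} The suprema of $\wF_n(t)/t$ and of $(1-\wF_n(t))/(1-t)$ over $t\in(0,1)$ are $O_\pr(1)$ by Daniels' theorem; cf.\ \cite[Chapter 9]{SW}. Together with Lemma \ref{lem:coupling}, applied at $k=n\wF_n(t)$, this gives a constant $K$ such that with probability at least $1-\varepsilon/2$
\begin{equation}\label{eq:close}
 n\,|G_n(t)-G_n'(t)|\le K\big(n(t\wedge(1-t))\big)^\gamma\qquad\mbox{for all }t\in(0,1).
\end{equation}
Recall that $G_n'$ is distributed as the empirical distribution of $m\ge qn/2$ independent uniform variables. By Chernoff's bound and (\ref{eq:cells}), the probability that $G_n'[C_j]<|C_j|/2$ for some $j$ is at most $2\sum_{i\ge1}\exp(-qLi^{a-1}/32)$. The probability that some $U_i$ lies outside $[1/(Ln),1-1/(Ln)]$ is at most $2/L$. Choose $L$ so large that these two bounds add up to at most $\varepsilon/2$ and that $K(2L)^\gamma\le L/4$. From now on we work on the event where (\ref{eq:close}) holds and neither of the two exceptions occurs.

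{\em Step 3: the ordering.} Let $0<j<2J$ and $i:=j\wedge(2J-j)$. By (\ref{eq:close}),
$$
 |G_n(t_j)-G_n'(t_j)|\le\frac{K(2Li^a)^\gamma}n\le\frac{L\,i^{a-1}}{4n}.
$$
By (\ref{eq:cells}), both $G_n'[C_j]$ and $G_n'[C_{j+1}]$ are at least as large as the right-hand side. Hence
$$
 G_n'(t_{j-1})\le G_n(t_j)\le G_n'(t_{j+1}),\qquad 0<j<2J .
$$
Consequently, for every $v\in(0,1)$ the quantiles $u:=G_n^\leftarrow(v)$ and $u':=(G_n')^\leftarrow(v)$ lie in the same cell or in adjacent cells. Both also lie in $[1/(Ln),1-1/(Ln)]$. The definition of $\tau_n^\pm$ now gives $\tau_n^-(u')\le u\le\tau_n^+(u')$ and $\tau_n^-(u)\le u'\le\tau_n^+(u)$. Taking $v$ uniformly distributed, we obtain ordered couplings that prove all four relations.
\end{proof}

\subsection{A conditional version}\label{app:cond}

For the almost sure bootstrap the observations are fixed, and we perturb the inclusion probabilities instead. In this subsection $i^\circ:=i\wedge(n+1-i)$.

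\begin{lemma}\label{lem:cond}
Fix a scheme with constant $c$, and let $\varepsilon>0$. There are $\beta<1/2$, $r\in\N$ and $C>0$ with the following property. For all large $n$, the vector $W_n$ can be coupled with independent indicators $\xi_1^+,\ldots,\xi_n^+$ whose success probabilities satisfy
\begin{equation}\label{eq:pni}
 p_{nn}=1,\qquad|p_{ni}-q|\le C\,(i^\circ)^{\beta-1},
\end{equation}
in such a way that, with probability at least $1-\varepsilon$,
\begin{equation}\label{eq:dom}
 \frac{\sum_{i\le k}\xi_i^+}{\sum_{i\le n}\xi_i^++r}\le\frac1n\sum_{i\le k}W_{ni}\qquad\mbox{for all }k<n .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:coupling} we can couple $W_n$ with i.i.d.\ Bernoulli($q$) variables $\xi_i$ as follows. Write $A_k:=\sum_{i\le k}\xi_i$, $A:=A_n$ and $\kappa:=k\wedge(n-k)$. Then for some constant $K$ and all large $n$, with probability at least $1-\varepsilon/3$,
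\begin{equation}\label{eq:disc}
 \Big|\frac{A_k}A-\frac1n\sum_{i\le k}W_{ni}\Big|\le\frac{K\kappa^\gamma}n\qquad\mbox{for all }0<k<n .
\end{equation}
Choose $\beta\in(\gamma,1/2)$ and set $b:=q\wedge(1-q)$. We modify the $\xi_i$ independently. For $i\le n/2$ a one is turned into a zero with probability $b(i^\circ)^{\beta-1}/q$. For $i>n/2$ a zero is turned into a one with probability $b(i^\circ)^{\beta-1}/(1-q)$.

Let $S_k$ be the number of changes among the first $k\le n/2$ indices, and $S_k'$ the number among the last $k\le\lceil n/2\rceil$ indices. Both are partial sums of independent indicators with means $b\,i^{\beta-1}$, so they grow like $bk^\beta/\beta$ by the strong law of large numbers. We can therefore choose $r$, not depending on $n$, such that with probability at least $1-\varepsilon/3$ we have $S_k\ge bk^\beta$ and $S_k'\ge bk^\beta$ for all admissible $k\ge r$. We also take $r$ so large that $br^{\beta-\gamma}\ge4K$.

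Set $\xi_i^+:=0$ for $i\le r$ and $\xi_n^+:=1$, and let $\xi_i^+$ be the modified $\xi_i$ for all other $i$. Then (\ref{eq:pni}) holds. Let $A_k^+:=\sum_{i\le k}\xi_i^+$ and $A^+:=A_n^++r\le2n$. The expected numbers of changes in the two halves differ by at most one, and their variances are $O(n^\beta)$. So $A^+-A=O_\pr(n^{\beta/2})$. Since $\kappa\le\kappa^\beta n^{1-\beta}$, it follows that for large $n$, with probability at least $1-\varepsilon/3$,
$$
 \eta_k:=\frac{\kappa\,|A^+-A|}{AA^+}\le\frac{b\kappa^\beta}{4n}\qquad\mbox{for all }0<k<n .
$$

Assume that all three events occur. For $k\le r$ the left-hand side of (\ref{eq:dom}) vanishes. For $r<k\le n/2$ we have
$$
 \frac{A_k}A-\frac{A_k^+}{A^+}=\frac{A_k-A_k^+}{A^+}+\frac{A_k(A^+-A)}{AA^+}\ge\frac{S_k}{2n}-\eta_k .
$$
For $n/2<k<n$, passing to complementary sums gives
$$
 \frac{A_k}A-\frac{A_k^+}{A^+}=\frac{(A^+-A_k^+)-(A-A_k)}{A^+}-\frac{(A-A_k)(A^+-A)}{AA^+}\ge\frac{S_\kappa'+r}{2n}-\eta_k ,
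$$
and $S_\kappa'+r\ge b(\kappa\vee r)^\beta$. In both cases the difference is at least $b(\kappa\vee r)^\beta/(4n)\ge K\kappa^\gamma/n$. Together with (\ref{eq:disc}) this proves (\ref{eq:dom}).
\end{proof}

\end{document}
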